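\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Jordan derivations on Banach algebras]{Banach algebras whose Jordan derivations are derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Banach algebra $A$ is said to be Jordan rigid if every continuous Jordan derivation from $A$ into any Banach $A$-bimodule is a derivation. We prove that $A$ is Jordan rigid if and only if every Lie solvable quotient of $A$ is commutative and the largest commutative quotient of $A$ has no non-zero, continuous, skew-symmetric biderivation into a symmetric Banach bimodule. We also show that
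(i) the group algebra $L^1(G)$ of every locally compact group is Jordan rigid and zero Jordan product determined,
(ii) there is an amenable Banach algebra with a continuous Jordan derivation into itself which is not a derivation,
(iii) there is a unital, weakly amenable Banach algebra which is not zero Lie product determined.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex Banach algebra and let $X$ be a Banach $A$-bimodule. For $a\in A$ and $x\in X$, put $[a,x]=ax-xa$ and $a\circ x=ax+xa$. A linear map $D\colon A\to X$ is a \emph{Jordan derivation} if
\[
D(a\circ b)=a\circ D(b)+b\circ D(a)\quad (a,b\in A).
\]
Every derivation has this property. We call $A$ \emph{Jordan rigid} if, for every $X$, each continuous Jordan derivation from $A$ into $X$ is a derivation. The algebra $A$ is \emph{zero Lie product determined} if each continuous bilinear functional $\varphi$ on $A\times A$ that vanishes on all commuting pairs can be written as $\varphi(a,b)=\omega([a,b])$ with $\omega\in A^*$. Alaminos, Bre\v sar, Extremera, and Villena introduced the latter notion in~\cite{ABEV1}. In~\cite{ABEV2} they established it for cyclically amenable Jordan rigid algebras, and for weakly amenable algebras that have property $\mathbb B$ and a bounded approximate identity.

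The problem of deciding when Jordan derivations are derivations goes back to Herstein~\cite{H1}. Johnson~\cite{J} proved that $C^*$-algebras and symmetrically amenable Banach algebras are Jordan rigid. This covers $L^1(G)$ for amenable $G$. For general $G$ the problem was left open in \cite[Remark~3.3]{ABEV2}, even for the bimodule $L^1(G)^*$. The extension of Johnson's theorem to amenable algebras was taken up in~\cite{GZ}, where it is obtained for bimodules in which one of the actions is given by a character. On the algebraic side, Bre\v sar~\cite{Br1} showed that a Jordan derivation is always a derivation on an ideal generated by higher commutators; see also~\cite{Br2,BZ}. All these results give sufficient conditions.

The main result of this paper (Theorem~\ref{main}) gives a necessary and sufficient condition, valid for every Banach algebra: $A$ is Jordan rigid if and only if its Lie solvable quotients are commutative and its largest commutative quotient admits no non-zero bracket of Poisson type. The sufficiency builds on Bre\v sar's theorem. The necessity uses Kemer's structure theory of polynomial identities. In Section~\ref{s3} we deduce that $L^1(G)$ is Jordan rigid for \emph{every} locally compact group $G$. We also show that it is zero Jordan product determined, which answers \cite[Question~3.7]{ABEV3}. In Section~\ref{s4} we construct a noncommutative amenable Banach algebra in which all commutators are central. It shows that Johnson's theorem, as well as its counterpart for Lie derivations, is false for amenable algebras. Finally, in Section~\ref{s5} we construct a unital, weakly amenable Banach algebra that is not zero Lie product determined. Thus property $\mathbb B$ cannot be removed from the main result of~\cite{ABEV2}.

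\section{Jordan derivations and Lie solvability}\label{s2}

Let $A$ be a Banach algebra. For subspaces $U,V$ of $A$, we write $UV$ and $[U,V]$ for the linear spans of the corresponding products and commutators. Set $A^{(0)}=A$ and $A^{(n+1)}=[A^{(n)},A^{(n)}]$. Each $A^{(n)}$ is a \emph{Lie ideal}, that is, a subspace $L$ with $[L,A]\subset L$. The algebra $A$ is \emph{Lie solvable} if $A^{(n)}=\{0\}$ for some $n$. We denote by $I_n(A)$ the closed ideal generated by $A^{(n)}$. Quotients are always taken by closed two-sided ideals, so that
\[
A_{\mathrm{ab}}=A/I_1(A)
\]
is the largest commutative quotient of $A$. Jordan rigidity clearly passes to quotients.

A bimodule $X$ is \emph{symmetric} if $ax=xa$ for all $a$ and $x$. By a \emph{bracket} on a commutative Banach algebra $C$ we mean a continuous skew-symmetric bilinear map $h$ from $C\times C$ into a symmetric Banach $C$-bimodule such that
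\[
h(ab,c)=ah(b,c)+bh(a,c)\quad(a,b,c\in C).
\]
By a \emph{skew cocycle} on $A$ we mean a continuous skew-symmetric bilinear map $h$ from $A\times A$ into a Banach $A$-bimodule such that
\begin{equation}\label{coc}
ah(b,c)-h(ab,c)+h(a,bc)-h(a,b)c=0\quad(a,b,c\in A).
\end{equation}
Every bracket is a skew cocycle. For any linear map $D\colon A\to X$, the map
\[
\partial D(a,b)=aD(b)-D(ab)+D(a)b
\]
satisfies~\eqref{coc}, and it is skew-symmetric exactly when $D$ is a Jordan derivation.

\begin{lemma}\label{lcoc}
A Banach algebra $A$ is Jordan rigid if and only if every skew cocycle on $A$ is zero.
\end{lemma}

\begin{proof}
The ``if'' part has just been observed. For the converse we use the usual dimension shifting. Let $h\colon A\times A\to X$ be a skew cocycle. Let $A^\sharp=A\oplus\mathbb C\mathbf 1$, where $\mathbf 1$ acts as the identity on $X$, and put $h(a,\mathbf 1)=0$. The space $Y$ of bounded linear maps from $A^\sharp$ into $X$ is a Banach $A$-bimodule for
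\[
(aF)(c)=aF(c),\quad (Fa)(c)=F(ac).
\]
Define a continuous linear map $D\colon A\to Y$ by $D(a)(c)=h(a,c)$. By~\eqref{coc},
\[
\partial D(a,b)(c)=h(a,b)c\quad(a,b\in A,\ c\in A^\sharp).
\]
Hence $D$ is a Jordan derivation, and it is a derivation only if $h=0$.
\end{proof}

The next lemma is a standard tool from Herstein's theory of Lie ideals~\cite{H2}.

\begin{lemma}\label{lher}
Let $L$ be a Lie ideal of $A$, and let $J$ be the ideal generated by $[L,L]$. Then $J\subset L+L^2$ and $[J,A]\subset L$.
\end{lemma}

\begin{proof}
Since $[L,L]$ is a Lie ideal, $J=[L,L]+[L,L]A$. Now apply the identities $[l,m]a=[l,ma]-m[l,a]$ and $[lm,a]=[l,ma]+[m,al]$.
\end{proof}

The following is a cocycle form of Bre\v sar's result \cite[Theorem~3.1]{Br1}. We include a short proof.

\begin{lemma}\label{lbr}
Let $h$ be a skew cocycle on $A$. Then, for all $a,b,c\in A$,
\begin{align}
2h(ab,c)&=a\circ h(b,c)+b\circ h(a,c)+[c,h(a,b)],\label{h1}\\
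h([a,b],c)&=[c,h(a,b)].\label{h2}
\end{align}
Moreover, $h(t,a)=0$ and $th(a,b)=h(a,b)t=0$ for each $t\in I_3(A)$.
\end{lemma}

\begin{proof}
By skew-symmetry, \eqref{coc} reads
\[
h(ab,c)+h(bc,a)=ah(b,c)-h(a,b)c.
\]
Add the instances of this identity for $(a,b,c)$ and $(c,a,b)$, and subtract the one for $(b,c,a)$. This gives~\eqref{h1}, and~\eqref{h2} follows.

Let $T=\{t\in A: h(t,A)=\{0\}\}$. By~\eqref{h1}, $T$ is a closed subalgebra. We claim that $A^{(2)}\subset T$. Let $u$ and $v$ be commutators. By~\eqref{h2}, there are elements $m,n$ of the bimodule such that $h(u,c)=[c,m]$ and $h(v,c)=[c,n]$ for all $c\in A$. Using~\eqref{h2} again, we get
\[
[[c,v],m]=h(u,[c,v])=h([v,c],u)=[u,h(v,c)]=[u,[c,n]],
\]
and likewise $[[c,u],n]=[v,[c,m]]$. Therefore
\begin{align*}
[c,h(u,v)]&=[c,[v,m]]=[[c,v],m]+[v,[c,m]]\\
&=[u,[c,n]]+[[c,u],n]=[c,[u,n]]=[c,h(v,u)].
\end{align*}
Since $h$ is skew-symmetric, $h([u,v],c)=[c,h(u,v)]=0$, as claimed.

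Lemma~\ref{lher}, with $L=A^{(2)}$, now gives $I_3(A)\subset T$. The remaining assertions follow by taking $a$ or $c$ in $I_3(A)$ in~\eqref{coc}.
\end{proof}

We now turn to the construction of skew cocycles on Lie solvable algebras. The first one is modelled on the antiderivations of triangular matrix algebras~\cite{Be}.

\begin{lemma}\label{lnil}
Let $A$ be a Jordan rigid Banach algebra, and let $N$ be a closed nilpotent ideal. If $A/N$ is commutative, then so is $A$.
\end{lemma}

\begin{proof}
Put $I=I_1(A)$ and $X=I/\overline{I^2}$. Commutators annihilate $X$ on both sides. Hence $X$ is also a Banach $A$-bimodule for the interchanged actions $a\cdot x=xa$ and $x\cdot a=ax$. With respect to these actions, $h(a,b)=[a,b]+\overline{I^2}$ is a skew cocycle, because
\[
[b,c]a-[ab,c]+[a,bc]-c[a,b]=0.
\]
By Lemma~\ref{lcoc}, $h=0$. Thus $I=\overline{I^2}$, and so $I=\overline{I^n}$ for every $n$. As $I\subset N$, we get $I=\{0\}$.
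\end{proof}

Let $E=E_0\oplus E_1$ be the unital complex Grassmann algebra on countably many generators $\xi_1,\xi_2,\ldots$, with its decomposition into even and odd parts. For $r\ge s\ge1$, let $M_{r,s}(E)$ be the subalgebra of $M_{r+s}(E)$ consisting of the matrices whose diagonal blocks, of sizes $r$ and $s$, have entries in $E_0$ and whose off-diagonal blocks have entries in $E_1$. For elements $p,q,a,b$ of any algebra, set
\[
H_{p,q}(a,b)=[p,a]\circ[q,b]-[q,a]\circ[p,b]+2[p,q][a,b].
\]
This expression is skew-symmetric in $a$ and $b$.

\begin{lemma}\label{lH}
If $p$ and $q$ are commutators in $M_{1,1}(E)$, then $H_{p,q}$ satisfies~\eqref{coc} on $M_{1,1}(E)$. Further, $H_{p,q}\ne0$ for some commutators $p$ and $q$.
\end{lemma}

\begin{proof}
Write
\[
e=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
(\beta,\gamma)=\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix}\quad(\beta,\gamma\in E_1),
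\]
and let $V$ be the set of all $(\beta,\gamma)$. Then $M_{1,1}(E)=E_0\mathbf 1\oplus E_0e\oplus V$, and $E_0\mathbf 1$ is central. For $v=(\beta,\gamma)$ and $w=(\beta',\gamma')$ we have
\[
ev=-ve=(\beta,-\gamma),\quad [v,w]=(\beta\gamma'+\gamma\beta')\mathbf 1,\quad v\circ w=(\beta\gamma'-\gamma\beta')e.
\]
In particular, all commutators lie in $E_0\mathbf 1\oplus V$. Adding central elements to $p$ and $q$ does not change $H_{p,q}$, so we may assume that $p=(\beta_1,\gamma_1)$ and $q=(\beta_2,\gamma_2)$.

Define an $E_0$-linear map $S$ on $M_{1,1}(E)$ by $S(\mathbf 1)=S(e)=0$ and
\[
S(v)=2[p,v]q-2[q,v]p+2[p,q]v\quad(v\in V).
\]
The first component of $\frac12S(v)$ is
\[
(\beta_1\gamma+\gamma_1\beta)\beta_2-(\beta_2\gamma+\gamma_2\beta)\beta_1+(\beta_1\gamma_2+\gamma_1\beta_2)\beta=-2\beta_1\beta_2\gamma,
\]
and the second is computed in the same way. Thus
\[
S(\beta,\gamma)=-4(\beta_1\beta_2\gamma,\ \gamma_1\gamma_2\beta).
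\]
It follows that, for $v,w\in V$,
\[
S(ev)=-eS(v),\quad S(v)\circ w+v\circ S(w)=0,\quad [S(v),w]=[v,S(w)].
\]
Since $S(vw)=0$ and $[V,V]$ is central, we obtain
\begin{align*}
\partial S(v,w)&=vS(w)+S(v)w=[S(v),w]=H_{p,q}(v,w),\\
\partial S(e,v)&=-\partial S(v,e)=2eS(v)\\
&=4[p,v]eq-4[q,v]ep+4[p,q]ev=H_{p,q}(e,v).
\end{align*}
Both $\partial S$ and $H_{p,q}$ are $E_0$-bilinear, and both vanish at $(e,e)$ and whenever one argument is $\mathbf 1$. Hence $H_{p,q}=\partial S$, which satisfies~\eqref{coc}.

Finally, $p=(\xi_1,0)$ and $q=(\xi_2,0)$ are commutators, as $p=[\frac12e,p]$ and $q=[\frac12e,q]$, and for them $H_{p,q}(e,(0,\xi_3))=(-8\xi_1\xi_2\xi_3,0)\neq0$.
\end{proof}

For an algebra $R$, let $\operatorname{Id}(R)$ be the ideal of polynomial identities of $R$ in the free non-unital algebra on countably many variables. We need Kemer's structure theorem together with his classification of verbally prime algebras; see~\cite{K1} or \cite[Chapter~I]{K2}.

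\begin{theorem}[Kemer]\label{kemer}
Let $R$ be a complex algebra with $\operatorname{Id}(R)\ne\{0\}$. Then there exist $n\in\mathbb N$ and a finite family of algebras $R_j$, each of the form $M_r(\mathbb C)$, $M_r(E)$, or $M_{r,s}(E)$, such that
\[
\Bigl(\bigcap_j\operatorname{Id}(R_j)\Bigr)^n\subset\operatorname{Id}(R)\subset\bigcap_j\operatorname{Id}(R_j).
\]
An empty intersection is understood to be the whole free algebra.
\end{theorem}

\begin{proposition}\label{psolv}
A Lie solvable, Jordan rigid Banach algebra is commutative.
\end{proposition}

\begin{proof}
Let $A$ be such an algebra. The condition $A^{(k)}=\{0\}$ is a polynomial identity, so Theorem~\ref{kemer} applies to $A$ and each $R_j$ is Lie solvable. Since $M_2(\mathbb C)$ is not Lie solvable, each $R_j$ is one of $\mathbb C$, $E$, and $M_{1,1}(E)$. The map
\[
a_0+a_1\mapsto\begin{pmatrix}a_0&a_1\\a_1&a_0\end{pmatrix}\quad(a_0\in E_0,\ a_1\in E_1)
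\]
embeds $E$ into $M_{1,1}(E)$, whence $\operatorname{Id}(M_{1,1}(E))\subset\operatorname{Id}(E)\subset\operatorname{Id}(\mathbb C)$. Consequently, the values on $A$ of the identities of $M_{1,1}(E)$ form a nilpotent ideal. Its closure $N$ is nilpotent too, and by Lemma~\ref{lnil} it suffices to show that $A/N$ is commutative. We may therefore assume that $A$ satisfies all identities of $M_{1,1}(E)$.

The first assertion of Lemma~\ref{lH} is one of these identities. Hence $H_{p,q}\colon A\times A\to A$ is a skew cocycle for all commutators $p,q\in A$, and it is zero by Lemma~\ref{lcoc}. Thus $A$ satisfies the identity
\[
H_{[x_1,x_2],[x_3,x_4]}(x_5,x_6)=0,
\]
which fails in $M_{1,1}(E)$. If we apply Theorem~\ref{kemer} again, only $\mathbb C$ and $E$ can occur among the $R_j$. Arguing as before, we may assume that $A$ satisfies all identities of $E$. In particular, all commutators in $A$ are central, and so
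\[
a[b,c]-[ab,c]+[a,bc]-[a,b]c=[b,[a,c]]=0.
\]
This says that $(a,b)\mapsto[a,b]$ is a skew cocycle with values in $A$. By Lemma~\ref{lcoc}, it is zero.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For a Banach algebra $A$, the following conditions are equivalent:
\begin{enumerate}
\item every continuous Jordan derivation from $A$ into any Banach $A$-bimodule is a derivation;
\item every Lie solvable quotient of $A$ is commutative, and every bracket on $A_{\mathrm{ab}}$ is zero;
\item $I_3(A)=I_1(A)$, and every bracket on $A_{\mathrm{ab}}$ is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then all quotients of $A$ are Jordan rigid, and (2) follows from Proposition~\ref{psolv} and Lemma~\ref{lcoc}. Since $A/I_3(A)$ is Lie solvable, (2) implies (3).

Assume (3), and let $h$ be a skew cocycle on $A$. Let $Y$ be the closed subbimodule generated by its values. By Lemma~\ref{lbr}, $I_1(A)$ annihilates $Y$ on both sides, and $h$ induces a skew cocycle $A_{\mathrm{ab}}\times A_{\mathrm{ab}}\to Y$. By~\eqref{h2}, its values lie in
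\[
\{y\in Y: cy=yc\text{ for all }c\in A_{\mathrm{ab}}\}.
\]
This set is a closed symmetric subbimodule, because $A_{\mathrm{ab}}$ is commutative. Now~\eqref{h1} shows that the induced cocycle is a bracket. Hence $h=0$, and Lemma~\ref{lcoc} gives (1).
\end{proof}

\begin{remark}
Kemer's theorem holds over every field of characteristic $0$. With closures and continuity omitted, the same proof therefore establishes Theorem~\ref{main} for all associative algebras over such a field.
\end{remark}

\section{Weak amenability and group algebras}\label{s3}

The dual $A^*$ of a Banach algebra $A$ is a bimodule for $(af)(c)=f(ca)$ and $(fa)(c)=f(ac)$, and $A$ is \emph{weakly amenable} when all continuous derivations $A\to A^*$ are inner. For such algebras the condition on brackets is automatic, by the following known observation (cf.~\cite{Gr2}).

\begin{lemma}\label{lsym}
Every continuous derivation $d$ from a weakly amenable Banach algebra $A$ into a symmetric Banach $A$-bimodule $X$ is zero.
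\end{lemma}

\begin{proof}
Let $f\in X^*$. The formula $D(a)(b)=f(bd(a))$ defines a continuous derivation $D\colon A\to A^*$. It is inner, so $f(d(ab))=D(a)(b)+D(b)(a)=0$ for all $a,b\in A$. Thus $d$ vanishes on $A^2$, which is dense in $A$ by \cite[Theorem~2.8.63(i)]{D}.
\end{proof}

\begin{corollary}\label{cwa}
A weakly amenable Banach algebra is Jordan rigid if and only if all its Lie solvable quotients are commutative. In this case it is zero Lie product determined.
\end{corollary}

\begin{proof}
A bracket is a derivation in each variable, so the first assertion follows from Theorem~\ref{main} and Lemma~\ref{lsym}. In this case every continuous Jordan derivation into the dual is an inner derivation, and by \cite[Theorem~3.1]{ABEV2} this implies that the algebra is zero Lie product determined.
\end{proof}

\begin{lemma}\label{lrad}
In a Lie solvable Banach algebra, all commutators lie in the radical.
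\end{lemma}

\begin{proof}
Suppose that there is an irreducible representation of dimension at least $2$, and fix a two-dimensional subspace. By the Jacobson density theorem, the subalgebra of elements leaving this subspace invariant maps onto $M_2(\mathbb C)$. This contradicts Lie solvability.
\end{proof}

Since $C^*$-algebras are weakly amenable and have semisimple quotients, Corollary~\ref{cwa} and Lemma~\ref{lrad} recover Johnson's theorem for $C^*$-algebras. Quotients of group algebras need not be semisimple. To handle them we use Gelfand's theorem~\cite{Ge}: if an element $U$ of a unital Banach algebra has spectrum $\{1\}$ and $\sup_{n\in\mathbb Z}\Vert U^n\Vert<\infty$, then $U=\mathbf 1$.

\begin{theorem}\label{tgroup}
Let $G$ be any locally compact group. Then every continuous Jordan derivation from $L^1(G)$ into a Banach $L^1(G)$-bimodule is a derivation.
\end{theorem}

\begin{proof}
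The algebra $L^1(G)$ is weakly amenable \cite[Theorem~5.6.48]{D}. By Corollary~\ref{cwa}, it suffices to show that each non-zero Lie solvable quotient $B=L^1(G)/J$ is commutative.

Closed ideals of $L^1(G)$ are translation invariant, so
\[
\pi(s)(f+J)=\delta_s*f+J\quad(s\in G,\ f\in L^1(G))
\]
defines a representation of $G$ by isometries of $B$. Let $C$ be the norm-closed algebra of operators generated by $\pi(G)$. Write $L_a$ for left multiplication by $a\in B$, and let $(e_\lambda)$ be a bounded approximate identity for $B$. Each $T\in C$ satisfies $T(ab)=T(a)b$, and is therefore the strong limit of the net $(L_{T(e_\lambda)})$. Lie solvability of a given length is a multilinear identity, and the product of operators is separately strongly continuous. Passing to the limit in one variable at a time, we see that $C$ is Lie solvable.

Let $s,t\in G$ and $U=\pi(sts^{-1}t^{-1})$. By Lemma~\ref{lrad},
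\[
U-\mathbf 1=[\pi(s),\pi(t)]\pi(s^{-1}t^{-1})
\]
lies in the radical of $C$. Since $\Vert U^n\Vert=1$ for all $n\in\mathbb Z$, Gelfand's theorem gives $U=\mathbf 1$. Thus the operators $\pi(s)$ commute. As $L_{f+J}(b)=\int_Gf(s)\pi(s)b\,ds$, the operators $L_a$ commute as well. Hence $[a,b]=\lim_\lambda[a,b]e_\lambda=0$ for all $a,b\in B$.
\end{proof}

A Banach algebra $A$ has \emph{property $\mathbb B$} if each continuous bilinear functional $\varphi$ that vanishes on all pairs $(a,b)$ with $ab=0$ satisfies $\varphi(ab,c)=\varphi(a,bc)$ for all $a,b,c\in A$. It is \emph{zero Jordan product determined} if each continuous bilinear functional $\varphi$ that vanishes on all pairs $(a,b)$ with $a\circ b=0$ has the form $\varphi(a,b)=\sigma(a\circ b)$ with $\sigma\in A^*$.

\begin{theorem}\label{tzj}
Let $A$ be a weakly amenable, Jordan rigid Banach algebra. Then $\overline{A^{(1)}}=\overline{A^{(2)}}$. If $A$ also has property $\mathbb B$ and a bounded approximate identity, then it is zero Jordan product determined.
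\end{theorem}

\begin{proof}
Let $\tau\in A^*$ vanish on $A^{(2)}$. By Lemma~\ref{lher}, $\tau$ vanishes on $[I_3(A),A]$, and $I_3(A)=I_1(A)$ by Theorem~\ref{main}. The derivation $a\mapsto a\tau-\tau a$ therefore takes its values in the annihilator of $I_1(A)$ in $A^*$, which is a symmetric bimodule. By Lemma~\ref{lsym} it is zero, that is, $\tau$ vanishes on $A^{(1)}$. The Hahn--Banach theorem gives the first assertion.

Now let $\varphi$ be a continuous bilinear functional vanishing on all pairs with $a\circ b=0$. Under the additional hypotheses, \cite[Lemma~3.2]{ABEV3} provides $\sigma,\tau\in A^*$ such that $\tau(A^{(2)})=\{0\}$ and
\[
\varphi(a,b)=\sigma(a\circ b)+\tau([a,b])\quad(a,b\in A).
\]
The last term is zero by the first part.
\end{proof}

Every group algebra has a bounded approximate identity and property $\mathbb B$~\cite{ABEV0}. Theorems~\ref{tgroup} and~\ref{tzj} thus give the following result, obtained for amenable groups in~\cite{ABEV3}.

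\begin{corollary}
For every locally compact group $G$, the algebra $L^1(G)$ is zero Jordan product determined.
\end{corollary}

\section{Amenability and Grassmann algebras}\label{s4}

Recall that $A$ is \emph{amenable} if every continuous derivation from $A$ into the dual of a Banach $A$-bimodule is inner. By Corollary~\ref{cwa}, to extend Johnson's theorem to amenable algebras one would have to show that amenable Lie solvable Banach algebras are commutative. We will see that this is false.

We call a unital Banach algebra $A$ \emph{supercommutative} if it is a direct sum $A_0\oplus A_1$ of closed subspaces such that $A_iA_j\subset A_{i+j}$ (indices modulo $2$), $A_0$ is central, and $xy=-yx$ for all $x,y\in A_1$. We consider the following condition: there are finite sums $w_k=\sum_ju_{kj}v_{kj}$ $(k\in\mathbb N)$, with $u_{kj},v_{kj}\in A_1$, such that
\begin{equation}\label{odd}
\sup_k\sum_j\Vert u_{kj}\Vert\Vert v_{kj}\Vert<\infty\quad\text{and}\quad\lim_{k\to\infty}w_kx=x\quad(x\in A_1).
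\end{equation}

\begin{lemma}\label{lam}
Let $A$ be a supercommutative Banach algebra satisfying~\eqref{odd}. If $A_0$ is amenable, then so is $A$.
\end{lemma}

\begin{proof}
Let $D\colon A\to X^*$ be a continuous derivation. After subtracting an inner derivation, we may assume that $D(A_0)=\{0\}$. Then $zD(a)=D(za)=D(a)z$ for all $z\in A_0$ and $a\in A$. The elements
\[
F_k=\sum_ju_{kj}D(v_{kj})
\]
form a bounded sequence and commute with $A_0$. If $x\in A_1$, then $xu_{kj}$ and $v_{kj}x$ belong to $A_0$. Therefore $xF_k=D(w_kx)$ and
\[
F_kx=\sum_ju_{kj}\bigl(D(v_{kj}x)-v_{kj}D(x)\bigr)=-D(w_kx).
\]
Let $F$ be a weak$^*$ cluster point of $(F_k)$. Then $aF-Fa=2D(a)$ both for $a\in A_0$ and for $a\in A_1$. Hence $D$ is inner.
\end{proof}

\begin{lemma}\label{lB}
There exists a separable supercommutative Banach algebra $B$ satisfying~\eqref{odd} such that $B_1B_1\ne\{0\}$ and $B_0$ is generated, as a unital Banach algebra, by a sequence of square-zero elements.
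\end{lemma}

\begin{proof}
We arrange the generators of the Grassmann algebra $E$ in finite blocks. The $k$th block consists of generators $x_{kj},y_{kj}$ $(1\le j\le N_k)$, where $N_k$ will be chosen below. We call the products $x_{kj}y_{kj}$ \emph{pairs}, and set
\[
w_k=\frac1{N_k}\sum_{j=1}^{N_k}x_{kj}y_{kj},\qquad n_k=2(N_1+\dots+N_{k-1}).
\]
Let $\Phi$ be the linear functional on $E$ that equals $1$ on each product of distinct pairs, including the empty product, and vanishes on each monomial that is not such a product up to sign. If $a_k$ lies in the unital algebra generated by the $k$th block, then
\begin{equation}\label{fact}
\Phi(a_1a_2\cdots a_l)=\Phi(a_1)\Phi(a_2)\cdots\Phi(a_l).
\end{equation}

We claim that the $N_k$ can be chosen successively so that
\begin{equation}\label{est}
\bigl\vert\Phi\bigl(m(w_k-\mathbf 1)^p\bigr)\bigr\vert\le2^{\deg m}k^{-p}\quad(0\le p\le n_k)
\end{equation}
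for every monomial $m$ in the $k$th block. Note that $n_k$ does not depend on $N_k$. The case $p=0$ is trivial, and the left-hand side is zero unless $\pm m$ is a product of distinct pairs. If $m$ is a product of $r$ distinct pairs, then
\[
\Phi(mw_k^q)=\frac{(N_k-r)(N_k-r-1)\cdots(N_k-r-q+1)}{N_k^q}\in[0,1].
\]
The left-hand side of~\eqref{est} is thus at most $2^p$, so~\eqref{est} holds whenever $4^r\ge(2k)^{n_k}$. For each of the finitely many remaining values of $(r,p)$ with $p\ge1$, the left-hand side tends to $(1-1)^p=0$ as $N_k\to\infty$. This proves the claim.

Let $\Omega$ be the multiplicative semigroup generated by $\mathbf 1$, the elements $\frac12\xi$, where $\xi$ is any generator, and the elements $\frac k2\xi(w_k-\mathbf 1)$, where $k\geq 2$ and $\xi$ is a generator from one of the first $k-1$ blocks. In a non-zero product of these elements the generators $\xi$ must be distinct. Hence at most $n_k$ of its factors involve $w_k-\mathbf 1$, and the product has the form
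\[
\pm\prod_k2^{-\deg m_k}k^{p_k}m_k(w_k-\mathbf 1)^{p_k},
\]
where $m_k$ is a monomial in the $k$th block and $p_k\le n_k$. By~\eqref{fact} and~\eqref{est}, $\vert\Phi\vert\le1$ on $\Omega$.

Since $\Omega$ spans $E$, the Minkowski functional $\Vert\cdot\Vert$ of its absolutely convex hull is a submultiplicative seminorm on $E$. It satisfies $\vert\Phi(a)\vert\le\Vert a\Vert$ and $\Vert\mathbf 1\Vert=1$. Let $B$ be the associated Hausdorff completion. Each element of $\Omega$ is even or odd, so the parity automorphism of $E$ is isometric. Thus $B$ is supercommutative, with $B_i$ the closure of the image of $E_i$. From $\Phi(x_{11}y_{11})=1$ we get $B_1B_1\neq\{0\}$. The products of two generators have square zero and generate $B_0$.

Finally, $\sum_j\Vert N_k^{-1}x_{kj}\Vert\Vert y_{kj}\Vert\le4$. For each generator $\xi$ we have $\Vert w_k\xi-\xi\Vert\le2/k$ for all large $k$. Hence $w_kx\to x$ for every odd monomial $x$ and, $(w_k)$ being bounded, for every $x\in B_1$.
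\end{proof}

To make the even part amenable we use the failure of spectral synthesis. By Malliavin's theorem (see \cite[Section~7.6]{Ru}), the convolution algebra $\ell^1(\mathbb Z)$ contains an element $s$ that does not belong to the closed ideal generated by $s^2$. We fix such an $s$.

\begin{lemma}\label{lmal}
For each $\varepsilon>0$ there exist $f,g\in\ell^1(\mathbb Z)^*$ such that $\Vert f\Vert\le1+\varepsilon$, $f(\delta_0)=1$, $g(\delta_0)=0$, and
\[
f(sa)=0,\quad g(sa)=f(a)\quad(a\in\ell^1(\mathbb Z)).
\]
\end{lemma}

\begin{proof}
Choose $g_0\in\ell^1(\mathbb Z)^*$ that vanishes on $s^2\ell^1(\mathbb Z)$ but not at $s$, and put $f_0(a)=g_0(sa)$. Since $f_0\ne0$, there is an $n$ such that $c=f_0(\delta_n)$ satisfies $(1+\varepsilon)\vert c\vert\ge\Vert f_0\Vert$. Take $f(a)=c^{-1}f_0(\delta_na)$ and $g(a)=c^{-1}\bigl(g_0(\delta_na)-g_0(\delta_n)f(a)\bigr)$.
\end{proof}

\begin{theorem}\label{tam}
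There exists a separable, unital, amenable Banach algebra $A$ with the following properties:
\begin{enumerate}
\item $A$ is not commutative, and $[[a,b],c]=0$ for all $a,b,c\in A$;
\item there is a continuous Jordan derivation $A\to A$ which is not a derivation;
\item there is a continuous Lie derivation $A\to A$ which is not the sum of a continuous derivation and a linear map vanishing on commutators.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B$ be as in Lemma~\ref{lB}, and let $(z_j)$ be a sequence of square-zero elements generating $B_0$. Let $f_j,g_j$ be given by Lemma~\ref{lmal} for $\varepsilon=2^{-j}$. Rescaling the $z_j$, we may assume that $\Vert g_j\Vert\Vert z_j\Vert\le2^{-j}$.

Let $\Gamma$ be the direct sum of countably many copies of $\mathbb Z$, and let $s_j\in\ell^1(\Gamma)$ be the copy of $s$ supported on the $j$th summand. The algebra $B\widehat\otimes\ell^1(\Gamma)=\ell^1(\Gamma,B)$ is supercommutative, with components $\ell^1(\Gamma,B_i)$. Let $J$ be its closed ideal generated by the even elements
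\[
r_j=\mathbf 1\otimes s_j-z_j\otimes\delta_0\quad(j\in\mathbb N),
\]
and put $A=\ell^1(\Gamma,B)/J$. As $J$ is invariant under the parity automorphism, $A$ is supercommutative, with $A_i$ the image of $\ell^1(\Gamma,B_i)$. Condition~\eqref{odd} passes from $B$ to $\ell^1(\Gamma,B)$, and then to $A$.

The image of $\mathbf 1\otimes\ell^1(\Gamma)$ in $A_0$ contains the images of all $z_j\otimes\delta_0$, and is therefore dense. Since $\Gamma$ is abelian, $\ell^1(\Gamma)$ is amenable, and amenability is preserved by continuous homomorphisms with dense range (see~\cite{D}). Hence $A_0$ is amenable. By Lemma~\ref{lam}, so is $A$.

We next show that the natural homomorphism $B\to A$ is injective. Define $P_j\colon\ell^1(\mathbb Z)\to B_0$ by
\[
P_j(a)=f_j(a)\mathbf 1+g_j(a)z_j.
\]
Then $P_j(\delta_0)=\mathbf 1$ and $\Vert P_j\Vert\le1+2^{1-j}$. Since $z_j^2=0$, we also have
\begin{equation}\label{Pj}
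P_j(sa)=f_j(a)z_j=z_jP_j(a)\quad(a\in\ell^1(\mathbb Z)).
\end{equation}
For $b\in B$ and $n=(n_j)\in\Gamma$, set
\[
P(b\otimes\delta_n)=b\prod_jP_j(\delta_{n_j}),
\]
where all but finitely many factors equal $\mathbf 1$. As $\prod_j(1+2^{1-j})<\infty$, this defines a bounded linear map $P\colon\ell^1(\Gamma,B)\to B$. By~\eqref{Pj}, $P$ vanishes on the elements $r_j(b\otimes\delta_n)$, whose closed linear span is $J$. On the other hand, $P(b\otimes\delta_0)=b$. This proves injectivity. In particular, there exist $x,y\in A_1$ with $[x,y]=2xy\ne0$. All commutators lie in $A_0$, so (1) holds.

For $a=a_0+a_1$ with $a_i\in A_i$, put $D(a)=a_1$. Since $a_1^2=0$, we have $D(a^2)=2a_0a_1=a\circ D(a)$, so $D$ is a continuous Jordan derivation. However, $D(xy)=0$, whereas $D(x)y+xD(y)=2xy\neq0$. This proves (2).

Finally, put $\Delta(a)=2a_0+a_1$. Then
\[
\Delta([a,b])=2[a,b]=[\Delta(a),b]+[a,\Delta(b)]\quad(a,b\in A),
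\]
that is, $\Delta$ is a Lie derivation. Since $A$ is a symmetric $A_0$-bimodule, Lemma~\ref{lsym} shows that every continuous derivation $A\to A$ vanishes on $A_0$, and hence at $[x,y]$. As $\Delta([x,y])\ne0$, (3) follows.
\end{proof}

\begin{remark}
The ideal $\overline{A_1A_1}$ of $A_0$ is non-zero, is densely spanned by nilpotent elements, and has the bounded approximate identity $(w_k)$. It is therefore a commutative, radical, amenable Banach algebra. The first such algebras were constructed by Read~\cite{Re}, by a different method.
\end{remark}

\section{Weak amenability without property $\mathbb B$}\label{s5}

A weakly amenable Banach algebra is zero Lie product determined if it has property $\mathbb B$ and a bounded approximate identity \cite[Corollary~2.8]{ABEV2}, and also if its Lie solvable quotients are commutative (Corollary~\ref{cwa}). We now show that some additional hypothesis is needed, even for unital algebras.

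The construction starts from a weakly amenable integral domain. A radical algebra of this kind was found in~\cite{LRRW}. We need one with an invertible generator, and obtain it as a Beurling algebra whose weight is bounded along a sparse sequence (cf.~\cite{Gr1}). For a weight $\rho\ge1$ on $\mathbb Z$, we regard $\ell^1(\mathbb Z,\rho)$ as the algebra of continuous functions $f$ on the unit circle $\mathbb T$ with $\Vert f\Vert=\sum_n\vert\widehat f(n)\vert\rho(n)<\infty$.

\begin{lemma}\label{ldom}
There exist a weight $\rho\ge1$ on $\mathbb Z$ and a strictly increasing sequence $(n_k)$ of positive multiples of $4$ such that $\rho(\pm n_k)\le2$ for all $k$ and $\ell^1(\mathbb Z,\rho)$ is an integral domain.
\end{lemma}

\begin{proof}
Put $n_1=4$, and suppose that $n_k$ has been chosen. Let $U_k=\{e^{it}:\vert t\vert<1/k\}$. The sequences $(\widehat\psi(n)2^{-\vert n\vert/n_k})_{n\in\mathbb Z}$, where $\psi\in L^1(\mathbb T)$ vanishes outside $U_k$, are dense in $c_0(\mathbb Z)$. Indeed, if $(c_n)\in\ell^1(\mathbb Z)$ annihilates them, then $\sum_nc_n2^{-\vert n\vert/n_k}z^{-n}$ is holomorphic near $\mathbb T$ and vanishes on $U_k$, so that all $c_n$ are zero. We can therefore choose such a function $\psi_k$ with
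\[
\vert\widehat{\psi}_k(n)-\delta_0(n)\vert\le2^{\vert n\vert/n_k}/k\quad(n\in\mathbb Z).
\]
By the Riemann--Lebesgue lemma, there is a multiple $n_{k+1}>n_k$ of $n_k$ such that $\vert\widehat\psi_k(n)\vert\le1/k$ whenever $\vert n\vert>n_{k+1}/2$.

Define
\[
\rho(n)=\sup_k2^{\operatorname{dist}(n,\,n_{k+1}\mathbb Z)/n_k}\quad(n\in\mathbb Z).
\]
This function is even and submultiplicative, and $1\le\rho(n)\le2^{\vert n\vert}$. For $n=n_j$, the distance is $0$ if $k<j$ and at most $n_k$ if $k\ge j$. Hence $\rho(n_j)\le2$. Considering separately the cases $\vert n\vert\le n_{k+1}/2$ and $\vert n\vert>n_{k+1}/2$, we get
\[
\vert\widehat\psi_k(n)-\delta_0(n)\vert\le\rho(n)/k\quad(n\in\mathbb Z,\ k\in\mathbb N).
\]

Suppose that $f\in\ell^1(\mathbb Z,\rho)$ vanishes near $1$. For large $k$ we have $f\psi_k=0$, so $\sum_n\widehat f(n)\widehat\psi_k(-n)=0$ and $\vert\widehat f(0)\vert\le\Vert f\Vert/k$. Thus $\widehat f(0)=0$. The algebra is invariant under rotations and under multiplication by the integer powers of $z$. It follows that none of its non-zero elements vanishes on an open arc, and hence it has no zero divisors.
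\end{proof}

\begin{theorem}\label{twa}
There exists a separable, unital, weakly amenable Banach algebra which is not zero Lie product determined.
\end{theorem}

\begin{proof}
Let $C=\ell^1(\mathbb Z,\rho)$ be as in Lemma~\ref{ldom}. Let $u\in C$ be the function $u(z)=z$, and let $\theta$ be the isometric automorphism $\theta(f)(z)=f(iz)$. Let $W$ be the set of words $w$ of length $\vert w\vert\le2$ in two letters $x,y$, including the empty word $\varnothing$. Define $A$ to be the space of sums $a=\sum_{w\in W}a_ww$ with $a_w\in C$, equipped with the norm $\sum_w\Vert a_w\Vert$ and the product
\[
(fv)(gw)=f\theta^{\vert v\vert}(g)\,vw\quad(f,g\in C,\ v,w\in W),
\]
where words of length greater than $2$ are set to zero. Then $A$ is a unital Banach algebra generated by $u,u^{-1},x,y$, and $xu=iux$, $yu=iuy$.

We first show that $A$ is weakly amenable. Let $D\colon A\to A^*$ be a continuous derivation. The element $c=u^4$ is central, so its left and right actions on $A^*$ agree and $D(c^m)=mc^{m-1}D(c)$. Taking $m=n_k/4$, we get
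\[
\Vert D(c)\Vert\le m^{-1}\Vert c\Vert\Vert c^{-m}\Vert\Vert D\Vert\Vert c^m\Vert\le4m^{-1}\Vert c\Vert\Vert D\Vert.
\]
Hence $D(u^4)=0$. Consequently, $F=\frac14\sum_{j=0}^3u^{-j}D(u^j)$ satisfies
\[
Fu=\frac14\sum_{j=0}^3u^{-j}\bigl(D(u^{j+1})-u^jD(u)\bigr)=uF-D(u).
\]
After subtracting an inner derivation, we may therefore assume that $D(u)=0$. Then $D(u^{-1})=0$ and $D(x)u=iuD(x)$. For $a=fw$, with $f\in C$ and $w\in W$, this gives
\[
D(x)(ua)=iD(x)(au)=i^{1+\vert w\vert}D(x)(ua).
\]
Since $i^{1+\vert w\vert}\ne1$ and $u$ is invertible, $D(x)=0$. In the same way $D(y)=0$, and so $D=0$.

Now define a continuous bilinear functional on $A\times A$ by
\[
\varphi(a,b)=(a_xb_y-a_yb_x)(1).
\]
Suppose that $[a,b]=0$. We claim that the vectors $(a_x,a_y)$ and $(b_x,b_y)$ are linearly dependent over the field of fractions of $C$, so that $\varphi(a,b)=0$. Put $\alpha=a_\varnothing-\theta(a_\varnothing)$ and $\beta=b_\varnothing-\theta(b_\varnothing)$. The coefficients of $x$ and $y$ in $[a,b]$ give
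\[
\alpha\,(b_x,b_y)=\beta\,(a_x,a_y).
\]
This proves the claim unless $\alpha=\beta=0$. In that case $a_\varnothing$ and $b_\varnothing$ are central in $A$, and we may assume that they are zero. The coefficients of the words of length $2$ then give
\[
\theta(b_w)\,(a_x,a_y)=\theta(a_w)\,(b_x,b_y)\quad(w\in\{x,y\}).
\]
Either $b_x=b_y=0$ or one of these two relations is non-trivial, and the claim follows.

Every functional of the form $\varphi(a,b)=\omega([a,b])$ satisfies $\varphi(ab,c)+\varphi(bc,a)+\varphi(ca,b)=0$ for all $a,b,c\in A$. For our functional, however,
\[
\varphi(ux,y)+\varphi(xy,u)+\varphi(yu,x)=1+0-i\ne0.
\]
Thus $A$ is not zero Lie product determined.
\end{proof}

\begin{question}
Is every amenable Banach algebra zero Lie product determined? Our results do not decide this. By~\cite{ABEV1} and Corollary~\ref{cwa}, a counterexample would have to fail property $\mathbb B$ and have a noncommutative Lie solvable quotient. Theorem~\ref{tam} shows that such quotients do occur.
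\end{question}

\end{document}
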